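\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Aut}{\operatorname{Aut}_g}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{A short proof of quasisymmetric rigidity for Carnot groups with reducible first layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xie (step $2$) and Le Donne--Xie (any step) that quasisymmetric maps of a Carnot group with reducible first layer are biLipschitz. The theorem follows from one inequality, applied to the map and to its inverse. The constant is explicit and does not depend on the group.
\end{abstract}

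{\small {\bf Mathematics Subject Classification (2020).} 22E25, 30L10, 53C17.}

\section{Introduction}\label{intro}

This paper gives a short proof of a rigidity theorem for Carnot groups: if the first layer is reducible, then all quasisymmetric maps are biLipschitz.

Let $N$ be a Carnot group with a Carnot metric $d$ and Lie algebra $\cN=V_1\oplus\cdots\oplus V_r$. Write $\Aut(\cN)$ for the group of automorphisms of $\cN$ that preserve each layer. The first layer is \emph{reducible} if some subspace $W_1$ with $0\ne W_1\subsetneq V_1$ is invariant under $\Aut(\cN)$. For $K\ge 1$ and $C>0$, a bijection $F:N\to N$ is a \emph{$(K,C)$-quasi-similarity} if
\[
\frac CK\le \frac{d(F(p),F(q))}{d(p,q)}\le CK\qquad\text{whenever } p\ne q.
\]
Quasisymmetric maps are defined in Section \ref{maps}. We prove the following.

\begin{Th}\label{main}
Let $N$ be a Carnot group of any step with reducible first layer. Then every $\eta$-quasisymmetric map $F:N\to N$ is an $(H^3,C)$-quasi-similarity for some $C>0$, where
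\[
H=\max\{1,\ \eta(1),\ 1/\eta^{-1}(1)\}.
\]
\end{Th}

In the terminology of Xie \cite{X1}, $N$ is quasisymmetrically rigid. The $2$-step case is the main theorem of \cite{X1}. Theorems 1.2 and 1.3 of that paper, which treat higher step under extra hypotheses, are also special cases. Le Donne and Xie \cite{LX} proved rigidity in every step, as an application of a theorem on fibered quasimetric spaces.\footnote{The statement in every step also appears in the earlier preprint \cite{X3}, with an infinitesimal argument that we could not verify: formula (3.2) there has error term $o(s)$, while the increment to which differentiability is applied can have size $\sqrt s$.} Earlier results of this kind are in \cite{SX} and \cite{X2}, and a local version is in \cite{KMX}. What is new here is the proof.

Let $W$ be the subgroup generated by $W_1$. As in the earlier proofs, we start from the fact that $F$ permutes the left cosets of $W$. From there, \cite{X1} carries out a long analysis of the pointwise dilatations of $F$ along a coset. The simplest proof known to us, that of \cite{LX}, checks four axioms for the cosets and then takes five steps. It shows that $F$ preserves parallelism of cosets, estimates $F$ on distant pairs in a coset, extends the estimate to all pairs in the coset, compares the constants of different cosets, and passes to arbitrary pairs.

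We replace these five steps by one inequality. Define the \emph{stretch at infinity} of $F$ by
\begin{equation}\label{stretch}
S(F)=\limsup_{x\to\infty}\frac{d(F(p),F(x))}{d(p,x)}\in[0,\infty].
\end{equation}
By the triangle inequality it does not depend on $p$. We show directly that $F$ stretches \emph{every} pair of points by at least $S(F)/H^3$. The same holds for $F^{-1}$, and $S(F)S(F^{-1})\ge1$, so the theorem follows with $C=S(F)$. We do not need to know that $F$ preserves parallelism or that distinct cosets are a positive distance apart, and no constants are attached to individual cosets. Apart from textbook facts, the only result we quote is Pansu's differentiability theorem.

Several ingredients come from earlier work. The preservation of cosets (Proposition \ref{cosets}) is due to Xie \cite[Proposition 3.4]{X2}. We include a proof, which uses the classical volume argument for absolute continuity on lines \cite[Section 31]{V}. From \cite{LX} we take the construction of parallel cosets from the normalizer, and the idea of walking along a coset in steps as long as the gap to a second coset. Lemma \ref{geom}(2) is a version for a single line of the divergence lemmas in \cite[Lemma 4.4]{LX} and \cite[Section 3]{CS}. Growth at infinity along horizontal lines is used in \cite[Section 3]{X1} to compare two cosets on which $F$ is already known to be biLipschitz.

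Section \ref{prelim} fixes notation. Section \ref{invariant} contains the facts about cosets, and Section \ref{QSBL} the inequality and the proof of Theorem \ref{main}. Section \ref{example} illustrates the argument in a $2$-step group.

\section{Preliminaries}\label{prelim}

This Section lists what we use about Carnot groups (Subsection \ref{basics}), quasisymmetric maps (Subsection \ref{maps}) and differentiability (Subsection \ref{pansud}).

\subsection{Carnot algebras and Carnot groups}\label{basics}

A Carnot algebra is a finite dimensional real Lie algebra $\cN=V_1\oplus\cdots\oplus V_r$ with $[V_1,V_i]=V_{i+1}$ for $1\le i\le r$, where $V_{r+1}=0$. We identify the corresponding simply connected group $N$ with $\cN$ through the exponential map. The identity is then $0$, the inverse of $x$ is $-x$, and subalgebras are closed subgroups. The product is given by the Baker--Campbell--Hausdorff (BCH) formula
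\[
x*y=x+y+\tfrac12[x,y]+\cdots,
\]
a finite sum whose remaining terms are multiples of iterated brackets of $x$ and $y$; see \cite{CG}.

Fix an inner product on $V_1$. The Carnot distance $d(p,q)$ is the infimum of the lengths of the curves from $p$ to $q$ tangent to the left invariant distribution defined by $V_1$. We write $B(x,h)$ for open balls, and use the following standard facts.
\begin{itemize}
\item The metric $d$ is left invariant and induces the usual topology. Closed balls are compact, and smooth functions are Lipschitz on bounded sets.
\item For $t>0$, the automorphism $\lambda_t$ that acts on $V_i$ by $t^i$ multiplies distances by $t$.
\item If $X\in V_1$ is a unit vector, then $d(p*sX,\,p*tX)=|s-t|$.
\item Lebesgue measure $\vol$ is left and right invariant. Suitably normalized, it satisfies $\vol B(x,h)=h^Q$, where $Q=\sum_i i\dim V_i$.
\end{itemize}

\subsection{Quasisymmetric maps}\label{maps}

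Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $F:N\to N$ is \emph{$\eta$-quasisymmetric} if
\[
\frac{d(F(x),F(y))}{d(F(x),F(z))}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)
\]
whenever $x,y,z$ are distinct. Its inverse is then quasisymmetric with respect to $t\mapsto 1/\eta^{-1}(1/t)$. So, with $H$ as in Theorem \ref{main},
\begin{equation}\label{qs}
d(x,y)\le d(x,z)\quad\Longrightarrow\quad d(F(x),F(y))\le H\,d(F(x),F(z))
\end{equation}
for all $x,y,z\in N$, and the same holds for $F^{-1}$.

If $d$ is replaced by a biLipschitz equivalent distance, such as a homogeneous distance, Theorem \ref{main} remains true with $H^3$ replaced by a constant depending only on $\eta$ and the biLipschitz constant.

\subsection{Pansu differentiability theorem}\label{pansud}

\begin{Th}[Pansu \cite{P}]\label{pansu}
Let $F:N\to N$ be a quasisymmetric map of a Carnot group $N\neq\R$. For almost every $x\in N$ there is $dF(x)\in\Aut(\cN)$ such that
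\[
d\big(F(x*y),\,F(x)*dF(x)(y)\big)=o(d(0,y))\qquad\text{as } y\to0.
\]
\end{Th}

\section{Invariant subspaces and left cosets}\label{invariant}

In this Section we describe how the cosets lie relative to one another, and show that quasisymmetric maps permute them.

From now on $W_1$ is a subspace with $0\ne W_1\subsetneq V_1$ that is invariant under $\Aut(\cN)$. Let $\cW$ be the subalgebra it generates, and $W$ the same set viewed as a subgroup. Then $\lambda_t(W)=W$, and $W\ne N$ because $\cW\cap V_1=W_1$. ``Coset'' always means left coset of $W$.

\begin{Le}\label{geom}
\emph{(1)} For every coset $L$ and every $\delta>0$ there is a coset $M$ such that $d(x,M)=\delta$ for all $x\in L$.

\emph{(2)} For every coset $M$, $p\in N$ and $X\in W_1$, the function $t\mapsto d(p*tX,M)$ is constant or tends to $\infty$ as $t\to\infty$. In particular,
\[
d(p*tX,M)\ge d(p,M)\qquad\text{for all sufficiently large } t.
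\]
\end{Le}

\begin{proof}
(1) Take the largest $j$ with $V_j\not\subset\cW$, and pick $z\in V_j\setminus\cW$. Then $[z,\cW]\subset\bigoplus_{i>j}V_i\subset\cW$, so $z*W=W*z$. As $W$ is closed, $d(0,z*W)>0$. After dilating $z$ we may assume $d(0,z*W)=\delta$. For $L=p*W$, put $M=p*z*W=p*W*z$. Then $d(p*w,M)=d(0,W*z)=\delta$ for all $w\in W$.

(2) After a left translation we may assume $M=W$. Put $Y=\operatorname{Ad}_pX$, so that $p*tX=tY*p$. If $Y\in\cW$, then left translation by $tY$ preserves $W$, and the function is constant.

Suppose $Y\notin\cW$. The subspaces $U_j=\cW+\bigoplus_{i\ge j}V_i$ decrease from $U_1=\cN$ to $U_{r+1}=\cW$, and $[U_j,U_j]\subset U_{j+1}$. Choose $j$ with $Y\in U_j\setminus U_{j+1}$. By the BCH formula,
\[
(-w)*tY\in tY+U_{j+1}\qquad\text{for all } w\in W.
\]
The affine subspace $tY+U_{j+1}$ misses any given compact set once $t$ is large. Hence $d(tY,W)\to\infty$, and so $d(tY*p,W)\ge d(tY,W)-d(0,p)\to\infty$.
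\end{proof}

The next result is the only place where the invariance of $W_1$ is used.

\begin{Prop}\label{cosets}
If $F:N\to N$ is quasisymmetric, then $F(x*W)=F(x)*W$ for all $x\in N$.
\end{Prop}

\begin{proof}
Let $f:N\to\R$ be smooth and constant on each coset, and put $u=f\circ F$. Fix a unit vector $X\in W_1$, and for $0<h\le1$ set
\[
D_h(x)=|u(x*hX)-u(x)|/h.
\]
For $x$ as in Theorem \ref{pansu} we have $dF(x)(hX)\in W_1$, so $F(x*hX)$ is within $o(h)$ of the coset $F(x)*W$. Since $f$ is Lipschitz on bounded sets, $D_h\to0$ almost everywhere as $h\to0$.

Let $\mu$ be the locally finite Borel measure $\mu(E)=\vol F(E)$. By \eqref{qs}, the set $F(B(x,h))$ contains the open ball about $F(x)$ of radius $d(F(x),F(x*hX))/H$. So for each $R>0$ there is a constant $c$, independent of $h$, with $D_h(x)^Q\le c\,h^{-Q}\mu(B(x,h))$ on $B(0,R)$. Fubini's theorem gives
\[
\int_{B(0,R)}D_h^Q\le c\,\mu(B(0,R+1)).
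\]
As $Q>1$, the functions $D_h$ are uniformly integrable on each ball, and therefore $D_h\to0$ in $L^1_{\rm loc}$. Given $t>0$, cut $[0,t]$ into $n$ equal parts and use the right invariance of $\vol$ to get
\[
\int_{B(0,R)}|u(x*tX)-u(x)|\,dx\le t\int_{B(0,R+t)}D_{t/n}\longrightarrow0\qquad(n\to\infty).
\]
By continuity, $u(x*tX)=u(x)$ for all $x$.

Thus the closed subgroup $\{g: u(x*g)=u(x)\text{ for all }x\}$ contains $W_1$, and hence $W$. Smooth functions separate the points of the manifold $N/W$, so $F(x*W)\subset F(x)*W$. Applying this to $F^{-1}$ gives equality.
\end{proof}

\section{Quasisymmetric implies biLipschitz}\label{QSBL}

In this Section we prove Theorem \ref{main}. Recall the definition \eqref{stretch} of $S(F)$.

\begin{Le}\label{key}
Let $F:N\to N$ be a bijection that permutes the cosets and satisfies \eqref{qs}. Then for all $p\ne q$,
\[
S(F)\le H^3\,\frac{d(F(p),F(q))}{d(p,q)}.
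\]
\end{Le}

\begin{proof}
Write $x'=F(x)$. Put $\rho=d(p,q)$ and $L=p*W$, and fix $\delta>H\,d(p',q')$. Since $F$ permutes the cosets, Lemma \ref{geom}(1) applied to $F(L)$ provides a coset $M$ with
\begin{equation}\label{gap}
d(x',F(M))=\delta\qquad\text{for all } x\in L.
\end{equation}
If $d(p,m)\le\rho$, then $d(p',m')<\delta$ by \eqref{qs}, so $m\notin M$. Thus $d(p,M)\ge\rho$.

Choose a unit vector $X\in W_1$ and let $p_n=p*(n\rho X)\in L$. By Lemma \ref{geom}(2), for all large $n$,
\[
d(p_n,p_{n+1})=\rho\le d(p_n,m)\qquad\text{for every } m\in M.
\]
Apply \eqref{qs} and take the infimum over $m$. By \eqref{gap}, we get $d(p_n',p_{n+1}')\le H\delta$ for all large $n$. The triangle inequality now gives
\[
\limsup_{n\to\infty}\frac{d(p',p_n')}{n}\le H\delta.
\]
For $x\in N$ put $n=\lceil d(p,x)/\rho\rceil$. Then $d(p,x)\le n\rho=d(p,p_n)$, so $d(p',x')\le H\,d(p',p_n')$ by \eqref{qs}. Since $n/d(p,x)\to1/\rho$ as $x\to\infty$, it follows that $S(F)\le H^2\delta/\rho$. Finally, let $\delta$ decrease to $H\,d(p',q')$.
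\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cosets}, Lemma \ref{key} applies to both $F$ and $F^{-1}$. In particular $S(F)$ and $S(F^{-1})$ are finite. As $F$ is a homeomorphism, $x\to\infty$ if and only if $F(x)\to\infty$. So $S(F^{-1})$ is the upper limit of the reciprocal of the quotient in \eqref{stretch}, and hence $S(F)S(F^{-1})\ge1$. Both numbers are therefore positive. Lemma \ref{key}, for $F$ at $p,q$ and for $F^{-1}$ at $F(p),F(q)$, gives
\[
\frac{S(F)}{H^3}\le\frac{d(F(p),F(q))}{d(p,q)}\le\frac{H^3}{S(F^{-1})}\le H^3S(F).\qedhere
\]
\end{proof}

\section{An example}\label{example}

This Section is not needed for the proof. It shows why it helps to work at infinity.

Let $V_1$ have orthonormal basis $X_1,X_2,Y$ and let $V_2$ have basis $Z_1,Z_2$, with $[X_i,Y]=Z_i$ and $[X_1,X_2]=0$. The span $W_1$ of $X_1$ and $X_2$ consists exactly of the $v\in V_1$ for which $\operatorname{ad}v$ has rank at most one. So $W_1$ is invariant, and $\cW=W_1$. For $p=Y+bZ_1$ and $w=a_1X_1+a_2X_2$, the BCH formula gives
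\[
(-w)*p*tX_1=(t-a_1)X_1-a_2X_2+Y+\Big(b-\frac{t+a_1}{2}\Big)Z_1-\frac{a_2}{2}Z_2.
\]
For $v_i\in V_i$, the distance $d(0,v_1+v_2)$ is comparable to $|v_1|+|v_2|^{1/2}$. Hence $d(p*tX_1,W)$ is comparable to $1+|t-b|^{1/2}$, uniformly in $b$ and $t$.

For large $b$, the line from $p$ first comes much closer to $W$ than it started, and only later moves away. So Lemma \ref{geom}(2) gives no uniform bound on how large $t$ must be. This costs nothing in Lemma \ref{key}, because finitely many steps of the walk $p_0,p_1,\dots$ do not affect its stretch at infinity.

\end{document}
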